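\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vare}{\varepsilon}
\newcommand{\modC}{\operatorname{mod}\cC}
\newcommand{\smodC}{\underline{\operatorname{mod}}\,\cC}
\DeclareMathOperator{\Hom}{Hom}
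\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title[Triangulating without continuity]{Triangulating the continuous cluster category without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{GI}, Garcia and Igusa classified those continuous triangulations of finite coverings of the continuous cluster category which are algebraically equivalent to the standard one. We show that, in characteristic different from 2, the underlying additive category has only one triangulation up to equivalence. Consequently their list contains every triangulation whose shift functor is continuous. Over any field, the octahedral axiom for this category follows from the other axioms. In characteristic 2 uniqueness fails: there are uncountably many triangulations which are not equivalent to the standard one.
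\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The cluster categories of Buan, Marsh, Reineke, Reiten and Todorov \cite{BMRRT} of type $A_n$ have a continuous analogue $\cC$, constructed by Igusa and Todorov \cite{cfc}, \cite{ccc}. Its indecomposable objects are the chords of a circle. They form a topological category $\cM_0$ whose object space is an open Moebius band. Garcia and Igusa \cite[Theorem D]{GI} showed that continuous triangulations of the finite equivalence coverings of $\cM_0$ are given by triples $(\sigma,\tau,\varphi)$ of discrete data.

Their classification takes the algebraic triangulation of $\cC$ as given, up to rescaling \cite[Section 4.2]{GI}. It also assumes that the shift is linear and covers the identity of $\cM_0$, and that the distinguished triangles form a closed set. We remove all of these assumptions. To do this we determine the fields $K$ over which the triangulation of $\cC$ is unique.

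\subsection{Uniqueness of the triangulation}

A \emph{pre-triangulation} of an additive category consists of an additive autoequivalence, the shift, and a class of triangles satisfying Verdier's axioms except possibly the octahedral axiom. No topology is involved and the shift need not be $K$-linear. We denote the standard triangulation of $\cC$ by $(T,\Delta)$.

\begin{mainthm}[Theorem \ref{thm: unique}]\label{A}
Let $K$ be a field of characteristic different from $2$. For every pre-triangulation $(T',\Delta')$ of $\cC$ there is a unique natural isomorphism $\theta:T\to T'$ so that
\[
\Delta'=\{(f,g,\theta h)\,:\,(f,g,h)\in\Delta\}.
\]
\end{mainthm}

Muro \cite{Mu} proved a uniqueness theorem for enhancements of finite triangulated categories over perfect fields. Results of that kind do not control triangulations which have no enhancement. Such triangulations exist \cite{MSS}, \cite{RV}, even on finite categories over any algebraically closed field \cite{DM}, \cite{HL}.

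\subsection{Classification Theorem}

Theorem \ref{A} gives the following strengthening of \cite[Theorem D]{GI}. The hypothesis on $K$ is that of \cite{GI}.

\begin{mainthm}[Theorem \ref{thm: coverings}]\label{B}
Let $K$ be algebraically closed of characteristic different from $2$ and let $\widetilde\cM_\sigma$ be an $n$-fold equivalence covering of $\cM_0$. Any pre-triangulation of $add\,\widetilde\cM_\sigma$ whose shift is induced by a continuous functor on $\widetilde\cM_\sigma$ is equal to one of the continuous triangulations $\widetilde\cM_n(\sigma,\tau,\varphi)$.
\end{mainthm}

\subsection{The octahedral axiom}

It is now known that the octahedral axiom does not follow from the other axioms \cite{CILLSZ}. The counterexamples include close relatives of $\cC$, such as the stable module category of $K[x]/(x^{3m})$ for $m\ge2$. For $\cC$ itself we prove the following.

\begin{mainthm}[Theorem \ref{thm: TR4}]\label{C}
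Over any field, every pre-triangulation of $\cC$ satisfies the octahedral axiom.
\end{mainthm}

The proof verifies the exact lifting criterion of He and Le \cite[Theorem B]{HL}. Another criterion is given in \cite{DM2}.

\subsection{Characteristic 2}

The one hypothesis of Theorem \ref{A} cannot be dropped.

\begin{mainthm}[Theorem \ref{thm: exotic}]\label{D}
Let $K$ be any field of characteristic $2$. There are pairwise distinct triangulations $(T,\Delta_\lambda)$ of $\cC$, indexed by all infinite sequences $\lambda$ in $K$, with $\Delta_0=\Delta$. For $\lambda\ne0$ the resulting triangulated category is not equivalent to the standard one and has no $K$-linear dg enhancement.
\end{mainthm}

Thus $\cC$ has a unique triangulation up to equivalence if and only if $\operatorname{char}K\ne2$. We do not determine whether the $\Delta_\lambda$ and their rescalings are all the triangulations with shift $T$ in characteristic 2.

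\subsection{Periodic complexes}

Heller's theorem \cite{He} turns the problem into one about natural endomorphisms of the identity functor of the stable category of $\cC$-modules. We identify this category with a homotopy category of 3-periodic complexes. The main step is Lemma \ref{lem: sweep}, which removes cohomology from a complex $M$ by taking cones of maps $N\to M$ with $\Hom(M,N)=0$. Maps of this kind are used in the ample sequence argument of Bondal and Orlov \cite[Appendix]{BO}. Here they exist because the circle always has room for one more point. After the period is doubled, the lemma removes all cohomology of even degree. The return to period 3 requires division by 2.

\section{The continuous cluster category and its modules}

In this section we describe $\cC$, recall Heller's theorem and show that $\cC$ has only one possible shift functor. The field $K$ is arbitrary.

\subsection{The standard triangulation}\label{ss: standard}

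We use the circle $\RR/\ZZ$. Let $\cD$ be the additive $K$-category with indecomposable objects $E(a,b)$, where $a<b<a+1$, and
\[
\cD(E(a,b),E(a',b'))=\begin{cases}K&\text{if } a\le a'<b\le b'<a+1,\\ 0&\text{otherwise.}\end{cases}
\]
The morphisms $1\in K$ are called \emph{basic}. A composition of basic morphisms is basic, unless it lies in a hom set which is zero. The formula $\gamma E(a,b)=E(b,a+1)$ defines an automorphism of $\cD$ preserving basic morphisms.

\begin{defn}
The \emph{continuous cluster category} $\cC$ has the same objects as $\cD$ and
$\cC(X,Y)=\bigoplus_{j\in\ZZ}\cD(X,\gamma^jY)$. Morphisms in the $j$-th summand have \emph{winding number} $j$. For $s\in K^\ast$, let $\chi_s$ be the automorphism of $\cC$ which fixes objects and multiplies these morphisms by $s^j$.
\end{defn}

This category is equivalent to $add\,\cM_0$. The isomorphism class of $E(a,b)$ is given by its two \emph{ends} $a,b\in\RR/\ZZ$. Hom sets between indecomposable objects have dimension at most one. Any two indecomposable objects of $\cD$ are joined by a zigzag of basic morphisms. So, the natural automorphisms of $id_\cC$ are scalars, and $\chi_s\cong\chi_{s'}$ only if $s=s'$.

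We recall the construction of $\Delta$ from \cite{cfc}, \cite{ccc}. Let $\cP$ be the additive category with indecomposable objects $P_a$, $a\in\RR$, and $\cP(P_a,P_b)=\prod_{j\ge a-b}Kt^j$. Composition is multiplication of Laurent series. The pairs $(P,d)$ with $P\in\cP$ and $d^2=t$ form a Frobenius category with stable category $\cC$. The object $E(a,b)$ is $P_a\oplus P_b$, where $d$ has components $1:P_a\to P_b$ and $t:P_b\to P_a$. The shift is $(P,d)\mapsto(P,-d)$.

Substituting $s^2t$ for $t$ in all morphisms and then dividing $d$ by $s$ gives an exact automorphism of this Frobenius category. After the second summand of each $E(a,b)$ is rescaled by $s$, the induced functor on $\cC$ is $\chi_s$. Thus each $\chi_s$ underlies a triangle autoequivalence of $\cC$. The case $s=-1$ shows that we may take $T=\chi_{-1}$.

\subsection{Heller's theorem}

Let $\modC$ be the category of finitely presented contravariant additive functors on $\cC$, which we call \emph{modules}. This is an abelian Frobenius category \cite{Fr} with finite dimensional hom sets. We identify $\cC$ with its subcategory of projective-injective objects. The stable category $\smodC$ is triangulated with shift $\Omega^{-1}$. Let $\cZ$ be the ring of natural endomorphisms of the identity of $\smodC$ which commute with $\Omega^{-1}$.

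\begin{thm}[Heller {\cite[16.4, 16.5]{He}}, see also {\cite[Section 3]{CILLSZ}}]\label{thm: Heller}\
\begin{enumerate}
\item The shift of any pre-triangulation of $\cC$ induces a functor on $\smodC$ isomorphic to $\Omega^{-3}$.
\item There is a bijection $\omega\mapsto\Delta^\omega$ from the units of $\cZ$ to the pre-triangulations with shift $T$. The triangles in $\Delta^\omega$ are obtained from triangles $(f,g,h)\in\Delta$ by inserting, in the factorization of $h$ through $\im h$, an automorphism of $\im h$ which represents $\omega$.
\end{enumerate}
\end{thm}

For a finite nonempty set $F\subset\RR/\ZZ$ let $\cC(F)$ be the full subcategory of objects with all ends in $F$. Its inclusion has a left adjoint $r$, which moves each end forward to the nearest point of $F$ and sends a chord to zero if its ends collide. Composition with $r$ is an exact functor from $\cC(F)$-modules to $\modC$ preserving representable functors. We say that $M$ is \emph{defined over} $F$ if it has a presentation in $\cC(F)$. In that case $M\cong M\circ r$. Every module is defined over some $F$.

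\subsection{The shift functor}

\begin{prop}\label{prop: shift}
The shift $T'$ of any pre-triangulation of $\cC$ is isomorphic to $T$.
\end{prop}

\begin{proof}
Let $G=T^{-1}T'$. By Theorem \ref{thm: Heller} there is a natural isomorphism $\alpha:G\to id$ on $\smodC$. For $X=E(a,b)$ and small $\vare>0$ let $J_X^\vare$ be the cokernel in $\modC$ of the basic morphism $E(a-\vare,b-\vare)\to X$. It is not projective, its endomorphism ring is $K$, and its projective cover is $X$. Hence $GJ_X^\vare\cong J_X^\vare$ in $\modC$ and $GX\cong X$. So, we may assume that $G$ fixes each $E(a,b)$. Then $G$ sends each morphism between these objects to a scalar multiple of itself. Thus $GJ_X^\vare=J_X^\vare$ and $\alpha$ is given on this module by a scalar $\alpha_X^\vare\ne0$.

Let $f:X\to Y$ be a nonzero morphism between indecomposable objects with a common end. For small $\vare\ge\vare'>0$ it induces a map $J_X^\vare\to J_Y^{\vare'}$. This is nonzero, since $f$ keeps one end fixed and the morphism defining $J_Y^{\vare'}$ moves both. Also, $f$ is nonzero on $E(a-\vare,b-\vare)$, so $\Hom(J_X^\vare,Y)=0$. Therefore the induced map is nonzero in $\smodC$, and naturality of $\alpha$ gives
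\[
\alpha_Y^{\vare'}G(f)=f\alpha_X^\vare.
\]
Taking $f=id$ shows that $\alpha_X^\vare$ is independent of $\vare$. Every nonzero morphism between indecomposable objects is a composition of two such morphisms $f$, since we can move one end at a time. So, these scalars give an isomorphism $G\cong id$ on $\cC$.
\end{proof}

\section{Periodic complexes}

We cut the circle at one point and describe $\smodC$ by complexes of interval modules. Then we prove the lemma on which Theorems \ref{A} and \ref{C} depend. The field $K$ is still arbitrary.

\subsection{Interval modules}

Consider contravariant functors from the ordered set $\RR$ to vector spaces. Let $I(a,b)$ be the functor with value $K$ on $(a,b]$, identity maps within this interval, and value $0$ elsewhere. Let $\cB$ be the abelian category of finite direct sums of the $I(a,b)$ with $a<b$ real. We have $\cB(I(a,b),I(a',b'))=K$ if $a\le a'<b\le b'$, and this hom set is zero otherwise. So, an increasing bijection $\RR\cong(0,1)$ identifies $\cB$ with the full additive subcategory of $\cD$ on the objects $E(a,b)$ with $0<a<b<1$.

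The projective resolution $0\to I(-\infty,a)\to I(-\infty,b)\to X\to0$ of $X=I(a,b)$ shows that $\Ext^2(X,-)=0$ and gives an exact sequence
\begin{equation}\label{eq: four term}
0\to\cB(X,Y)\to Y(b)\to Y(a)\to\Ext^1(X,Y)\to0.
\end{equation}
For $Y=I(a',b')$ the last term is $K$ if $a'<a\le b'<b$ and is zero otherwise. We call the image of $1\in Y(a)$ the \emph{basic class}.

Given $\vare>0$, let $X^+(s)=X(s-\vare)$, so that $I(a,b)^+=I(a+\vare,b+\vare)$. The structure maps give a natural morphism $\iota_X:X\to X^+$ with $(\iota_X)^+=\iota_{X^+}$. We always take $\vare$ to be at most the least distance between distinct ends of the finitely many objects under discussion. For $e\in\Ext^1(X^+,X)$, decompose $X$ into intervals and let $\tr e\in K$ be the sum of the diagonal coefficients of $e$ with respect to the basic classes.

\begin{lem}\label{lem: duality}
The pairing $(f,e)\mapsto\tr(fe)$ between $\cB(Y,X)$ and $\Ext^1(X^+,Y)$ is perfect, and $\tr(fe)=\tr(ef^+)$. The trace is unchanged when classes are pulled back to a smaller $\vare$.
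\end{lem}

\begin{proof}
For $X=I(a,b)$ and $Y=I(a',b')$ both spaces are $K$ if $a'\le a<b'\le b$, and both are zero otherwise. In the first case the two products of the basic morphism with the basic class are basic classes. The pull-back of a basic class is basic. The general case follows by multiplying matrices.
\end{proof}

Let $\cK_n$ be the homotopy category of $\ZZ/n$-graded complexes in $\cB$. We regard $W\in\cB$ as a complex in degree $0$, and we call sums of shifts of such complexes \emph{stalks}. Write
\[
H^i(W,M)=\cK_n(W,M[i])=H^i\cB(W,M).
\]
A complex $M$ is \emph{acyclic} if $M(s)$ is exact for all $s\in\RR$. A morphism is a \emph{ghost} if it induces zero on all $H^i(W,-)$. We need a form of the familiar ghost lemma.

\begin{lem}\label{lem: ghost}
Every $M\in\cK_n$ has a finite termwise split filtration whose subquotients are stalks. If it has $\ell$ steps, any composition of $\ell$ ghosts starting at $M$ is zero.
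\end{lem}

\begin{proof}
Nonzero morphisms between distinct intervals $I(a,b)$ increase $a+b$. So, $M$ is filtered by complexes $I(a,b)\otimes V$ with $V$ a complex of vector spaces. Refine this filtration using the boundaries in $V$. A ghost starting at $M$ vanishes on the first step of the filtration, so it factors through the quotient by this step. The factorization followed by the next ghost is a ghost, and we conclude by induction on $\ell$.
\end{proof}

\subsection{The stable category}

The next statement is a periodic tilting theorem, of the kind studied by Saito \cite{Sa} for algebras. We use the standard fact \cite{BK}, \cite{Ke} that, in a dg enhanced triangulated category, the triangulated subcategory generated by a set of objects is determined by the full dg subcategory on these objects up to quasi-equivalence.

\begin{prop}\label{prop: model}
There is a $K$-linear triangle equivalence $\smodC\simeq\cK_3$. It sends any module defined over a set not containing $0$ to an acyclic complex.
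\end{prop}

\begin{proof}
In this proof we view $\cB$ inside $\cD$. For $X=E(a,b)\in\cB$ put $x_0=0$, $x_1=a$, $x_2=b$ and $x_{i+3}=x_i+1$. Let $Q_X$ be the complex of basic morphisms with terms
\[
Q_X^{2i-1}=E(x_i,x_{i+2}),\qquad Q_X^{2i}=E(x_{i+1},x_{i+2}).
\]
Then $Q_X^0=X$ and $Q_X^{i+3}=\gamma Q_X^i$. Given $W=E(a',b')$, exactly three of the $x_i$ lie in $[a',a'+1)$. The terms to which $W$ maps nontrivially in $\cD$ are given by the pairs $x_i<b'\le x_j$ among these three. There are either no such terms or two consecutive ones. So, $Q_X$ is exact in $\modC$. It is a complete resolution of
\[
R_X=\operatorname{coker}(E(0,b)\to X).
\]
A basic morphism $E(a',b')\to X$ factors through $E(0,b)$ if and only if $a'\le0$. Hence $R_X$ vanishes on chords with an end at $0$ and restricts to $\cB(-,X)$ on $\cB$.

Let $\cE$ be the dg category with $\cE(X,Y)=\Hom^\bullet_\cC(Q_X,Q_Y)$. Only finitely many winding numbers occur in each degree, so $\cE=\bigoplus_j\cE_j$ is graded by winding number. Its cohomology is computed by applying $R_Y$ to $Q_X$. Therefore $\cE_j(X,Y)$ has cohomology $\cB(X,Y)$ in degree $-3j$ and no other cohomology. The periodicity of $Q_X$, multiplied by $(-1)^i$ in degree $i$, is an invertible cocycle $v$ of degree 3. A basic morphism $X\to Y$ lifts to the chain map whose components are basic wherever the hom set is nonzero. This chain map commutes with $v$. Thus $H^\ast\cE=\cB\otimes K[v^{\pm1}]$. The canonical truncations give quasi-equivalences
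\[
\cE\longleftarrow\bigoplus_j\tau_{\le-3j}\cE_j\longrightarrow\cB\otimes K[v^{\pm1}].
\]
Dg modules over the last category are 3-periodic complexes of $\cB$-modules, and the representable ones generate $\cK_3$ by Lemma \ref{lem: ghost}. So, the triangulated subcategory of $\smodC$ generated by the $R_X$ is equivalent to $\cK_3$, with $R_X$ going to $X$.

To see that this subcategory is everything, take a finite set $F$ containing $0$. Each module defined over $F$ is filtered by modules $S_W\circ r$, where $S_W$ is the simple $\cC(F)$-module at $W$. If $W\in\cB$, then $R_W$ has this factor once and its other factors belong to objects of $\cB$ with a smaller sum of ends. If $W=E(0,b)$, then the projective module $W$ has this factor once and its other factors belong to objects of $\cB$ or to $E(0,b')$ with $b'<b$. By induction, all $S_W\circ r$ lie in the subcategory.

Finally, let $M$ be defined over $F$ with $0\notin F$, and let $N$ be the corresponding complex. Given $s\in(0,1)$, choose $a>0$ less than $s$, the points of $F$ and the ends of $N$. For $X=E(a,s)$ we have $N(s)=\cB(X,N)$. So, the cohomology of $N(s)$ is that of $M(Q_X)=M(rQ_X)$. But $rQ_X$ is contractible, since $0$ and $a$ move to the same point of $F$.
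\end{proof}

By rotating the circle, we may use any point in place of $0$. So, any given module is acyclic for a suitable choice of the equivalence.

\begin{cor}\label{cor: nilpotent}
Every element of $\cZ$ has the form $\lambda+\eta$, where $\lambda\in K$ and each component $\eta_M$ is nilpotent.
\end{cor}

\begin{proof}
The element acts on each interval by a scalar. By naturality this scalar $\lambda$ is the same for all intervals, and hence for their shifts. The difference $\eta$ vanishes on stalks. So, each $\eta_M$ is a ghost and Lemma \ref{lem: ghost} applies.
\end{proof}

\subsection{Removing cohomology}

Let $n=3$ or $6$. For $X=I(a,b)$ and $a_0<a$, let $N(a_0,X)\in\cK_n$ be the short exact sequence
\[
I(a_0,a)\to I(a_0,b)\to I(a,b)
\]
placed in degrees $-2,-1,0$. It is acyclic. By left exactness, $H^i(W,N(a_0,X))=0$ for all $W\in\cB$ and $i\ne0$.

\begin{lem}\label{lem: test}
Let $M\in\cK_n$ be acyclic and let $N=N(a_0,X)$, where $a_0$ is less than all ends of $M$.
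\begin{enumerate}
\item Restriction to $X$ gives $\cK_n(N[-i],M)\cong H^i(X,M)$.
\item $\cK_n(M,N[-i])$ is dual to $H^{i+2}(X^+,M)$.
\end{enumerate}
\end{lem}

\begin{proof}
The terms of $N/X$ have the form $I(a_0,s)$, and $\cB(I(a_0,s),M)=M(s)$ is exact. This proves (1). There are no nonzero maps from terms of $M$ to these terms. So, $\cK_n(M,N[-i])=\cK_n(M,X[-i])$, which is dual to $H^i\Ext^1(X^+,M)$ by Lemma \ref{lem: duality}. Apply \eqref{eq: four term} to $X^+$ and the terms of $M$. The two middle complexes are exact, so this group is $H^{i+2}(X^+,M)$.
\end{proof}

\begin{defn}
A morphism $p:M\to M'$ in $\cK_n$ or $\smodC$ is \emph{admissible} if composition with $p$ is injective on $\End(M)$.
\end{defn}

If $p$ is admissible and $\eta$ is a natural endomorphism of the identity, then $\eta_{M'}=0$ implies $\eta_M=0$. A composition of admissible morphisms need not be admissible.

\begin{lem}\label{lem: sweep}
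For every acyclic $M\in\cK_n$ there is a finite chain of admissible morphisms $M=M_0\to M_1\to\cdots\to M_m$ of acyclic complexes with the following property.
\begin{enumerate}
\item If $n=6$, then $H^i(W,M_m)=0$ for all $W\in\cB$ and all even $i$.
\item If $n=3$, then the composition $M_0\to M_m$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be the subgroup of $\ZZ/n$ generated by $2$. Let $F$ be the set of ends of $M$. List the intervals $I(a,b)$ with $a,b\in F$ as $X_1,\dots,X_m$, in nonincreasing order of $a+b$. We construct acyclic complexes $M_j$, all of whose ends lie in $F$ or below $\min F$, so that
\begin{equation}\label{eq: induction}
H^i(X_l,M_j)=0\quad\text{for } i\in J,\ l\le j.
\end{equation}

Suppose that $M_{j-1}$ is given and $X_j=I(a,b)$. If $b=\max F$, then $\cB(X_j^+,M_{j-1})=0$. Otherwise this complex equals $\cB(I(a',b'),M_{j-1})$, where $a',b'$ are the successors of $a,b$ in $F$. The interval $I(a',b')$ comes before $X_j$ in the list. In both cases $H^i(X_j^+,M_{j-1})=0$ for $i\in J$. Choose $a_0$ below $F$ and all ends of $M_{j-1}$, and put
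\[
N=\bigoplus_{i\in J}H^i(X_j,M_{j-1})\otimes N(a_0,X_j)[-i].
\]
Lemma \ref{lem: test}(1) gives an evaluation map $N\to M_{j-1}$. Let $M_j$ be its cone. By Lemma \ref{lem: test}(2) we have $\cK_n(M_{j-1},N)=0$. So, $M_{j-1}\to M_j$ is admissible. The evaluation map is bijective on $H^i(X_j,-)$ for $i\in J$ and injective for all $i$. Also, $\cB(X_l,N)=0$ for $l<j$. This proves \eqref{eq: induction}.

For any interval $W$, either $\cB(W,M)=0$ or rounding the ends of $W$ up to $F$ gives a morphism $W\to X_l$ with $\cB(X_l,M)\cong\cB(W,M)$. So, the composition $M\to M_m$ is zero on $H^i(W,-)$ for all $W$ and all $i\in J$.

If $n=6$, the complexes $N$ have $H^i(W,N)=0$ for odd $i$. Then $M\to M_m$ is also surjective on $H^i(W,-)$ for even $i$, which proves (1). If $n=3$, then $J=\ZZ/3$ and $M\to M_m$ is a ghost. Repeat the whole construction starting from $M_m$. By Lemma \ref{lem: ghost}, finitely many repetitions give (2).
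\end{proof}

\section{Classification of triangulations}

In this section we compute $\cZ$ when $\operatorname{char}K\ne2$. We deduce Theorem \ref{A} and apply it to equivalence coverings.

\subsection{Uniqueness}

\begin{lem}\label{lem: six}
A natural endomorphism $\eta$ of the identity of $\cK_6$ which vanishes on stalks vanishes on all acyclic complexes.
\end{lem}

\begin{proof}
By Lemma \ref{lem: sweep}(1) it suffices to show that $\eta_M=0$ when $H^i(-,M)=0$ for even $i$. Let $Z^i\in\cB$ be the kernel of $M^i\to M^{i+1}$. For even $i$, the vanishing of $H^i(Z^i,M)$ says that $M^{i-1}\to Z^i$ is a split epimorphism. Thus $M^{i-1}\cong Z^{i-1}\oplus Z^i$, and $M$ is the direct sum of the three complexes
\[
L_i=(Z^i\to M^i\to Z^{i+1}),\qquad i=0,2,4.
\]
Each $\cB(-,L_i)$ is a projective resolution of the $\cB$-module $H^{i+1}(-,L_i)$. Since $\eta_{L_i}$ is a ghost, it induces zero on this module. So, it is null-homotopic.
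\end{proof}

\begin{prop}\label{prop: center}
If $\operatorname{char}K\ne2$, then $\cZ=K$.
\end{prop}

\begin{proof}
By Corollary \ref{cor: nilpotent} we must show that $\eta\in\cZ$ is zero if its components are nilpotent. For any choice of the cut point, $\eta$ vanishes on the stalks in $\cK_3$, since intervals have endomorphism ring $K$. By Proposition \ref{prop: model} it suffices to deduce that $\eta$ vanishes on acyclic complexes.

Let $\pi:\cK_6\to\cK_3$ be reduction of the grading modulo 3. Morphisms $\pi M\to\pi N$ split into components of degree $0$ and $3$ modulo $6$. Write $\eta_{\pi M}=\eta_M^0+\eta_M^3$ accordingly. Multiplication by $(-1)^i$ on $M^i$ is an isomorphism $\pi M\to(\pi M)[3]$, because the functor $[3]$ on $\cK_3$ only changes the sign of the differential. Since $\eta$ is natural and commutes with the shift, we get $\eta_M^0+\eta_M^3=\eta_M^0-\eta_M^3$. Hence $\eta_M^3=0$. Lemma \ref{lem: six} applies to $\eta^0$. So, $\eta_{\pi M}=0$ when $M$ is acyclic.

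Now let $L\in\cK_3$ be acyclic, and let $M\in\cK_6$ be obtained by repeating it twice. The diagonal $L\to\pi M$ followed by the sum $\pi M\to L$ is multiplication by $2$. So, $L$ is a summand of $\pi M$ and $\eta_L=0$.
\end{proof}

\begin{thm}[Theorem \ref{A}]\label{thm: unique}
If $\operatorname{char}K\ne2$, every pre-triangulation $(T',\Delta')$ of $\cC$ is obtained from $(T,\Delta)$ by transport along a unique natural isomorphism $\theta:T\to T'$.
\end{thm}

\begin{proof}
By Proposition \ref{prop: shift} we may assume $T'=T$. By Theorem \ref{thm: Heller} and Proposition \ref{prop: center}, $\Delta'=\Delta^\lambda$ for a unique $\lambda\in K^\ast$. The natural automorphisms of $T$ are exactly these scalars.
\end{proof}

\subsection{Equivalence coverings}

Let $K$ be algebraically closed of characteristic not 2. Let $\cC_n$ be the $K$-category with $n$ objects, all isomorphic and with endomorphism ring $K$. We use three results of \cite{GI}.
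\begin{enumerate}
\item[(a)] Every $n$-fold equivalence covering of $\cM_0$ has the form $\widetilde\cM_\sigma$ for an automorphism $\sigma$ of $\cC_n$ \cite[Theorem A]{GI}. It is obtained from the indecomposable objects of $\cD\otimes\cC_n$ by dividing by $\gamma\otimes\sigma^{-1}$.
\item[(b)] The continuous linear autoequivalences of $\widetilde\cM_\sigma$ which cover the identity on the objects of $\cM_0$ are the functors $F_\tau=id\otimes\tau$, where $\tau$ is an autoequivalence of $\cC_n$ commuting with $\sigma$ \cite[Theorem B]{GI}.
\item[(c)] For such $\tau$, a natural isomorphism $\varphi:\sigma\to\tau$ exists and is unique up to a scalar. It satisfies $\sigma(\varphi_i)=s\varphi_{\sigma(i)}$ for a constant $s=\{\sigma,\tau\}$. If $s=-1$, there is a continuous triangulation $\widetilde\cM_n(\sigma,\tau,\varphi)$ with shift $F_\tau$. Rescaling $\varphi$ rescales the last map of each triangle \cite[Sections 3 and 6]{GI}.
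\end{enumerate}

\begin{thm}[Theorem \ref{B}]\label{thm: coverings}
Let $(T',\Delta')$ be a pre-triangulation of $add\,\widetilde\cM_\sigma$, where $T'$ is the additive extension of a continuous functor on $\widetilde\cM_\sigma$. Then $T'=F_\tau$ with $\{\sigma,\tau\}=-1$, and $\Delta'$ is the triangulation of $\widetilde\cM_n(\sigma,\tau,\varphi)$ for a unique $\varphi$. In particular, $\Delta'$ is closed.
\end{thm}

\begin{proof}
The graded algebra $\bigoplus_j\cC_n(1,\sigma^{-j}(1))$ is a Laurent polynomial ring. So, $add\,\widetilde\cM_\sigma$ is equivalent to $\cC$, compatibly with winding numbers. By Theorem \ref{thm: unique}, $T'\cong\chi_{-1}$. Thus $T'$ is linear and preserves isomorphism classes. By (b), $T'=F_\tau$.

Any natural isomorphism $\alpha:id\to\sigma$ satisfies $\sigma(\alpha_i)=\alpha_{\sigma(i)}$, by naturality applied to $\alpha_i$. So, $id\otimes\varphi\alpha$ is an isomorphism $id\to id\otimes\tau$ on $\cD\otimes\cC_n$ which commutes with $\gamma\otimes\sigma^{-1}$ up to the factor $s^{\pm1}$. It follows that $F_\tau\cong\chi_{s^{\pm1}}$, and therefore $s=-1$. By Theorem \ref{thm: unique}, $\Delta'$ differs from the triangulation in (c) by a unique scalar, which we absorb into $\varphi$.
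\end{proof}

\section{The octahedral axiom}

In this section $K$ is any field. A \emph{lift} of $\eta\in\cZ$ to an exact sequence in $\modC$ is an endomorphism of the sequence whose components represent $\eta$. He and Le \cite[Theorem B]{HL} showed that the octahedral axiom for $\Delta^\omega$ is equivalent to the existence of lifts of $\omega$ to all short exact sequences. We construct these lifts. For completeness we also prove the direction of their criterion which we use.

\begin{lem}\label{lem: lift}
Every $\eta\in\cZ$ lifts to every short exact sequence $0\to M\xrightarrow{i}N\xrightarrow{q}L\to0$.
\end{lem}

\begin{proof}
By Proposition \ref{prop: model} and Lemma \ref{lem: sweep}(2) there is a chain of admissible morphisms starting at $M$ whose composition is stably zero. Pushing out along the chain gives a split sequence, to which $\eta$ lifts. So, we may assume that $p:M\to M'$ is admissible and that $\eta$ has a lift $(\alpha',\beta',\rho)$ to the pushout $0\to M'\xrightarrow{i'}N'\to L\to0$. Let $p':N\to N'$ be the induced map.

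Choose $\beta$ representing $\eta_N$. The map $q\beta-\rho q$ factors through a projective. So, after changing $\beta$ by a stably zero map, we have $q\beta=\rho q$. Let $\alpha$ be the restriction of $\beta$ to $M$. Then
\[
p'\beta-\beta'p'=i'\mu,\qquad \mu i=p\alpha-\alpha'p
\]
for some $\mu:N\to M'$. By naturality of $\eta$, $i'\mu$ is stably zero. If $\partial:\Omega L\to M$ is the connecting morphism of the given sequence, that of the pushout is $p\partial$. Hence $\mu=p\partial\nu$ stably, for some $\nu:N\to\Omega L$.

Consider the endomorphism $(\alpha-\partial\nu i,\ \beta-i\partial\nu,\ \rho)$ of the given sequence. Its middle component represents $\eta_N$, since $i\partial$ is stably zero. In $\smodC$ we have
\[
p(\alpha-\partial\nu i)=\alpha'p=\eta_{M'}p=p\eta_M.
\]
Since $p$ is admissible, the first component represents $\eta_M$.
\end{proof}

\begin{thm}[Theorem \ref{C}]\label{thm: TR4}
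Every pre-triangulation of $\cC$ is a triangulation.
\end{thm}

\begin{proof}
We may assume it is $\Delta^\omega$, with $\omega=\lambda+\eta$ as in Corollary \ref{cor: nilpotent} and $\lambda\ne0$. Complete composable morphisms $f,g$ to an octahedron for $\Delta$. It consists of triangles $(f,f',h_1)$, $(gf,k',h_2)$, $(g,g',h_3)$ and $(u,v,h_4)$ with $uf'=k'g$, $vk'=g'$ and
\begin{equation}\label{eq: octahedron}
h_2u=h_1,\qquad h_3v=(Tf)h_2,\qquad h_4=(Tf')h_3.
\end{equation}
Let $M_j=\im h_j$. Then $M_1=\ker Tf$, $M_2=\ker T(gf)$ and $M_3=\ker Tg$. So, there is an exact sequence
\[
0\to M_1\to M_2\xrightarrow{Tf}M_3\xrightarrow{Tf'}M_4\to0.
\]

Cut it into two short exact sequences with common term $L$, and lift $\eta$ to both. The two endomorphisms of $L$ differ by a map factoring through an injective. This difference extends to a stably zero map $M_3\to L$, which we use to correct the second lift. We obtain a lift $\tilde\eta$ to the whole sequence. Let $e$ be the Fitting idempotent projecting onto the part where $\tilde\eta$ is invertible. It is divisible by every power of $\tilde\eta$, so its components are stably zero. Thus $\lambda+(1-e)\tilde\eta$ is an automorphism of the sequence which represents $\omega$.

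Insert its components into the $h_j$. This preserves \eqref{eq: octahedron} and puts all four triangles in $\Delta^\omega$. Since any two distinguished triangles on a given morphism are isomorphic, the octahedral axiom follows.
\end{proof}

\section{Exotic triangulations in characteristic 2}

From now on $\operatorname{char}K=2$. We construct elements of $\cZ$ from forms of degree $2^r$ on the dual of $\End(M)$. As in the definition of Wu classes in topology, these forms are additive and can therefore be represented by elements of $\End(M)$. Serre traces are also used in \cite{HL}, to detect failure of the octahedral axiom.

\subsection{A connecting homomorphism}

Let $M,N$ be complexes in $\cB$ which are both bounded, or both periodic with the same period. Applying $\Hom$ and $\Ext^1$ termwise gives complexes with differential $D=[d,-]$. We denote their cohomology by $\Hom^i(M,N)$ and $U^i(M,N)$. Sum the trace over the terms of a complex. By Lemma \ref{lem: duality}, we obtain a perfect pairing
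\begin{equation}\label{eq: pairing}
\Hom^i(N,M)\times U^{-i}(M^+,N)\to K,\qquad (f,e)\mapsto\tr(fe)=\tr(ef^+).
\end{equation}

The groups $\Ext^p(X,Y)$ are computed by the standard cochain complex
\[
A^p(X,Y)=\prod_{s_0\le\cdots\le s_p}\Hom_K(X(s_p),Y(s_0))
\]
with its coboundary $\beta$ and cup product. Let $Z^1\subset A^1$ be the cocycles. The exact sequence $0\to\Hom\to A^0\to Z^1\to\Ext^1\to0$ gives a double connecting homomorphism
\[
\delta:U^i(M,N)\to\Hom^{i+2}(M,N).
\]
Explicitly, if $\tilde e\in Z^1$ represents $e$ and $D\tilde e=\beta y$, then $\delta e$ is the class of $Dy$. The map $\delta$ commutes with composition by chain maps on either side.

\begin{lem}\label{lem: delta}\
\begin{enumerate}
\item For composable classes $e,e'$ in $U^\ast$ we have $e'\,\delta(e)=\delta(e')\,e$.
\item If $N$ is acyclic, then $\delta:U^i(M,N)\to\Hom^{i+2}(M,N)$ is bijective.
\end{enumerate}
\end{lem}

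\begin{proof}
(1) Choose $\tilde e,y,\tilde e',y'$ as above. Since $\Ext^2=0$ we have $\tilde e'\tilde e=\beta g$ for some $g$. The cochain $w=\tilde e'y+y'\tilde e+Dg$ satisfies $\beta w=0$ and
\[
Dw=\tilde e'(Dy)+(Dy')\tilde e+\beta(y'y).
\]

(2) For $X\in\cB$, the functors $A^p(X,-)$ are exact. So is $Z^1(X,-)$, because $\Ext^2(X,-)=0$. Thus $A^0(M,N)$ and $Z^1(M,N)$ are exact complexes when $M$ is a stalk. The same holds for all $M$ by the filtration in Lemma \ref{lem: ghost}.
\end{proof}

\subsection{Construction of central elements}

Let $S=\{2,8,32,\dots\}$ be the set of powers of 2 which are congruent to 2 modulo 3. Let $M\in\cK_3$. Its differential $d$ is a chain map of degree 1 which commutes with all chain maps. For $e\in U^0(M^+,M)$ and $k\in S$ put
\[
\bar e=\delta(e)\,\iota_M\in\Hom^2(M,M),\qquad q_k(e)=\tr(d\,\bar e^{\,k-1}e).
\]
The trace is defined since $2k-1\equiv0$ modulo 3. Both $\bar e$ and $q_k(e)$ are unchanged when $e$ is pulled back to a smaller $\vare$.

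\begin{lem}\label{lem: forms}\
\begin{enumerate}
\item $q_k$ is additive and $q_k(\lambda e)=\lambda^kq_k(e)$.
\item $q_k(fe)=q_k(ef^+)$ for $f\in\cK_3(M,N)$ and $e\in U^0(N^+,M)$.
\item For each $M$, all but finitely many $q_k$ vanish on $U^0(M^+,M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the multilinear form $\tr(d\,\bar e_1\cdots\bar e_{k-1}e_k)$. By \eqref{eq: pairing} we may remove $\bar e_1$ from the left and put $\bar e_1^{\,+}$ on the right. Naturality of $\iota$ gives $\bar e_1^{\,+}=\iota\,\delta(e_1)$. By Lemma \ref{lem: delta}(1),
\[
e_k\bar e_1^{\,+}=(e_k\iota)\,\delta(e_1)=\delta(e_k\iota)\,e_1=\bar e_ke_1.
\]
So, the form is invariant under cyclic permutations. Since $k$ is a power of 2, the mixed terms in $q_k(e+e')$ fall into orbits of even size and cancel. Homogeneity is clear.

(2) Put $\bar e=\delta(e)\iota_N$. Then $\overline{fe}=f\bar e$ and $\overline{ef^+}=\bar ef$. By \eqref{eq: pairing},
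\[
q_k(fe)=\tr\bigl(f\,d\,(\bar ef)^{k-1}e\bigr)=\tr\bigl(d\,(\bar ef)^{k-1}ef^+\bigr)=q_k(ef^+).
\]

(3) By naturality, $\bar e^{\,j}$ factors through the $j$-fold composition of $\iota$. This is zero once $j\vare$ exceeds the lengths of all intervals in $M$.
\end{proof}

For each $k\in S$ choose an additive map $\phi_k:K\to K$ with $\phi_k(1)=1$ and $\phi_k(\lambda^k\mu)=\lambda\phi_k(\mu)$. To get one, retract $K$ linearly onto its subfield of $k$-th powers and take the $k$-th root. Then $\phi_kq_k$ is linear. By \eqref{eq: pairing} there is a unique $\eta_{k,M}\in\End(M)$, independent of $\vare$, so that
\[
\tr(\eta_{k,M}\,e)=\phi_k(q_k(e))\quad\text{for all } e\in U^0(M^+,M).
\]

\begin{prop}\label{prop: units}
For every sequence $\lambda=(\lambda_k)_{k\in S}$ in $K$, the sum $\omega_\lambda=1+\sum\lambda_k\eta_k$ is a unit of $\cZ$, and the components of $\omega_\lambda-1$ are nilpotent.
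\end{prop}

\begin{proof}
Lemma \ref{lem: forms}(2) gives $\tr(\eta_{k,N}fe)=\tr(\eta_{k,M}ef^+)=\tr(f\eta_{k,M}e)$ for all $e$. So, $\eta_k$ is natural. It commutes with the shift, which only renumbers the terms of a complex. The sum is finite on each object by Lemma \ref{lem: forms}(3). On stalks we have $d=0$ and hence $\eta_k=0$. So, the components of $\omega_\lambda-1$ are ghosts, and they are nilpotent by Lemma \ref{lem: ghost}.
\end{proof}

\subsection{Nonvanishing}

We fix $k\in S$ and construct a complex on which $\eta_k\ne0$. Give $K[x,y,z]$ the $\ZZ^2$-grading in which $x,y,z$ have degrees $(-1,0)$, $(0,-1)$, $(1,1)$. Then $t=xyz$ has degree zero.

\begin{lem}\label{lem: module}
There is a finite dimensional graded $K[x,y,z]$-module $V$, annihilated by $z^{k+1}$, which has no $K[x,y]$-linear endomorphism $h$ of degree zero with $hz+zh=t^{k-1}z$.
\end{lem}

\begin{proof}
Let $m=k+1$ and $A=K[t]/(t^m)$. Let $V$ be the module over the ring $K[x,y,z]/(x^{3m},y^{3m},z^m)$ with generators $g_1,g_2$, where $x^mg_1$ and $y^mg_2$ have the same degree, and relations
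\[
r_1=x^{2m}g_1+x^my^mg_2,\qquad r_2=x^my^mg_1+(1+t)y^{2m}g_2.
\]
The component of this ring in degree $(-i,-j)$ is zero if $i\le-m$ or $j\le-m$. It is free of rank one over $A$ if $0\le i,j\le2m$. So, the component of $V$ containing $g_l$ is $Ag_l$. The component in the degree of $r_l$ is $A^2/Ar_l$.

Suppose that $h$ exists. Then $ht=th+t^k$, and $hg_l=\alpha_lg_l$ for some $\alpha_1,\alpha_2\in A$. Applying $h$ to $r_1=0$ gives $\alpha_1=\alpha_2$. Applying it to $r_2=0$ then gives $t^ky^{2m}g_2=0$. This is false since $k<m$.
\end{proof}

\begin{prop}\label{prop: nonzero}
There are $M\in\cK_3$ and $e\in U^0(M^+,M)$ so that $q_k(e)=1$ and $q_l(e)=0$ for all $l\in S$ with $l>k$.
\end{prop}

\begin{proof}
\emph{Step 1: A bounded complex.} Shift the grading of $V$ so that it is supported in degrees $(a,b)$ with $a<0<b$. Then $I(a,b)\mapsto V_{(\lceil a\rceil,\lceil b\rceil)}$ is a $\cB$-module on which basic morphisms act by monomials in $x,y$. The condition on the support ensures that the zero relations of $\cB$ hold. A one dimensional graded module in degree $(a,b)$ gives the $\cB$-module resolved by the short exact sequence
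\[
I(a-1,b-1)\to I(a-1,b)\oplus I(a,b-1)\to I(a,b).
\]
By the horseshoe lemma, the $\cB$-module given by $V$ is resolved by an acyclic complex $L=(L^{-2}\to L^{-1}\to L^0)$ with integer ends. We denote its differential by $\partial$ and take $\vare=1$.

The groups $\Hom^0(L,L)$ and $\Hom^0(L^+,L)$ consist of the $K[x,y]$-linear endomorphisms of $V$ of degrees $(0,0)$ and $(1,1)$, respectively. The morphism $\iota$ corresponds to $xy$. Choose a chain map $z:L^+\to L$ inducing multiplication by $z$. Write $\delta_0$ for the connecting homomorphism of these bounded complexes. By Lemma \ref{lem: delta}(2) and \eqref{eq: pairing},
\[
\langle\xi,w\rangle=\tr(\xi\,\delta_0^{-1}w)
\]
is a perfect pairing of $\Hom^2(L,L)$ with $\Hom^0(L^+,L)$. By Lemma \ref{lem: module} there is a map $\xi:L^{-2}\to L^0$ with
\[
\langle\xi,t^{k-1}z\rangle=1,\qquad\langle\xi,hz+zh^+\rangle=0\quad\text{for all } h\in\Hom^0(L,L).
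\]
If $e_0=\delta_0^{-1}z$, then for all such $h$ we have
\[
\tr\bigl(h(\xi e_0+e_0\xi^+)\bigr)=\tr\bigl(\xi(e_0h^++he_0)\bigr)=0.
\]
Hence $\xi e_0+e_0\xi^+=0$. Applying $\delta_0$, we find a map $z_1$ of degree 1 with $\xi z+z\xi^+=[\partial,z_1]$.

\emph{Step 2: A periodic complex.} Let $M=L^{-2}\oplus L^{-1}\oplus L^0$ with $d=\partial+\xi$. We call the grading coming from $L$ \emph{internal}. All maps of internal degree at least 3 vanish. So, $d^2=0$ and $u=z+z_1$ is a chain map $M^+\to M$. We regard $M$ as a 1-periodic complex. It is acyclic, since it has a finite filtration with associated graded complex $L$. The endomorphism which acts on $L^i$ by the scalar $i$ has commutator $\partial$ with $d$. So, the chain maps $d$ and $\xi$ are homotopic.

\emph{Step 3: Comparison of traces.} Let $w:M^+\to M$ be a chain map with no components of negative internal degree, and let $w_0$ be its component of degree zero. We claim that
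\begin{equation}\label{eq: comparison}
\tr(\xi\,\delta^{-1}w)=\langle\xi,w_0\rangle.
\end{equation}
Represent $\delta^{-1}w$ by $\tilde c\in Z^1(M^+,M)$. Its component of the lowest possible internal degree $-2$ defines a class $c_{-2}\in U^{-2}(L^+,L)$, and the left side of \eqref{eq: comparison} is $\tr(\xi c_{-2})$. We can solve $D\tilde c=\beta y'$ with $y'$ in internal degrees at least $-1$. Then $w'=Dy'$ has internal degrees at least $0$, and $w'_0$ represents $\delta_0c_{-2}$.

Now $w+w'=Dg$ for some map $g:M^+\to M$. The part of internal degree $-1$ gives $\partial g_{-2}=0$. Since $L^{-2}\to L^{-1}$ is injective, $g_{-2}=0$. Hence $w_0+w'_0=[\partial,g_{-1}]$. So, $w_0$ also represents $\delta_0c_{-2}$, which proves \eqref{eq: comparison}.

\emph{Step 4: Evaluation.} Let $e=\delta^{-1}u$, so that $\bar e=u\iota$. By Steps 2 and 3,
\[
\tr(d\,\bar e^{\,l-1}e)=\tr\bigl(\xi\,\delta^{-1}((u\iota)^{l-1}u)\bigr)=\langle\xi,t^{l-1}z\rangle.
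\]
This is $1$ for $l=k$. It is $0$ for $l>k$, since $z^{k+1}V=0$. Finally, repeat $M$ and $e$ three times to obtain a complex in $\cK_3$ and a class of degree zero. This commutes with $\delta$ and multiplies traces by $3=1$.
\end{proof}

\subsection{Inequivalence}

\begin{lem}\label{lem: autoequivalences}
Every additive autoequivalence $G$ of $\cC$ underlies a triangle autoequivalence of $(\cC,T,\Delta)$.
\end{lem}

\begin{proof}
Two distinct chords share an end if and only if there are nonzero morphisms between them in exactly one direction. The infinite maximal sets of chords which pairwise share an end correspond to the points of the circle. So, $G$ acts on chords through a bijection of the circle. The direction of these morphisms shows that the bijection preserves the cyclic order. Such bijections act on the Frobenius category of Section \ref{ss: standard}, and so do automorphisms of $K$. The automorphism of $\End(X)=K$ induced by $G$ is the same for all indecomposable $X$, by connectedness. So, we may assume that $G$ is linear and fixes each $E(a,b)$.

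Then $G$ multiplies each basic morphism $X\to Y$ of $\cD$ by a scalar $\mu(X,Y)$, compatibly with nonzero compositions. In a small open square of the strip $a<b<a+1$, there is a basic morphism for each comparable pair of points, and any finite set has a lower bound. So, on the square, $\mu(X,Y)=\nu(Y)/\nu(X)$ for a function $\nu$ which is unique up to a scalar. Since the strip is simply connected, these functions can be rescaled to agree locally and give one function $\nu$ on the strip. The formula then holds for all basic morphisms, since they are compositions of short ones.

After conjugation by $\nu$, the functor $G$ fixes all morphisms of winding number zero. It multiplies the canonical isomorphisms $\gamma X\to X$ by scalars, which are all equal by naturality. Thus $G=\chi_s$ for some $s$. This case was treated in Section \ref{ss: standard}.
\end{proof}

\begin{thm}[Theorem \ref{D}]\label{thm: exotic}
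The classes $\Delta_\lambda=\Delta^{\omega_\lambda}$, for $\lambda\in K^S$, are pairwise distinct triangulations of $\cC$. For $\lambda\ne0$, the category $(\cC,T,\Delta_\lambda)$ is not triangle equivalent to $(\cC,T,\Delta)$ and has no $K$-linear dg enhancement.
\end{thm}

\begin{proof}
They are triangulations by Proposition \ref{prop: units} and Theorem \ref{thm: TR4}. If $k$ is the least index with $\lambda_k\ne\lambda'_k$, then $\omega_\lambda$ and $\omega_{\lambda'}$ differ on the complex of Proposition \ref{prop: nonzero}. So, the $\Delta_\lambda$ are distinct by Theorem \ref{thm: Heller}.

Suppose that $\Delta_\lambda$ is equivalent to $\Delta$. By Lemma \ref{lem: autoequivalences} we may take the underlying functor of the equivalence to be the identity. Natural automorphisms of $T$ are scalars, so $\omega_\lambda$ is a scalar. Since $\omega_\lambda-1$ has nilpotent components, $\omega_\lambda=1$ and $\lambda=0$.

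Suppose that $\Delta_\lambda$ has a $K$-linear dg enhancement. The objects $E(0,b)$ generate $\cC$, because the cone of $E(0,a)\to E(0,b)$ is $E(a,b)$ in every $\Delta^\omega$. Since $T=id$, their graded endomorphism category is $KP\otimes K[w^{\pm1}]$, where $KP$ is the linearization of the ordered set $P=(0,1)$ and $w$ has degree 1. The Hochschild cochains of $KP$ are the simplicial cochains of the contractible nerve of $P$, and $K[w^{\pm1}]$ has a free bimodule resolution of length one. So, the Hochschild cohomology $HH^{p,q}$ of the tensor product vanishes for $p\ge2$. Kadeishvili's criterion \cite{Ka} says that a dg category is formal if its cohomology has $HH^{p,2-p}=0$ for all $p\ge3$. Thus the dg subcategory on the $E(0,b)$ is formal. The same holds for the standard enhancement of $\Delta$. So, the two triangulated categories are equivalent, and $\lambda=0$.
\end{proof}

\begin{rem}
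All the $\Delta_\lambda$ contain the same triangles with at least one indecomposable term. Indeed, after a rotation, $\im h$ is a quotient of an indecomposable projective module, so it has no nonzero nilpotent stable endomorphism. In characteristic 2, therefore, the family of triangles called the universal virtual triangle in \cite{GI} does not determine the triangulation of $\cC$.
\end{rem}

\end{document}
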